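\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathop{\rm T}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Aff}{\mathop{\rm Aff}\nolimits}
\newcommand{\BA}{\mathop{\rm BA}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pri}{\smallsetminus}

\begin{document}

\title{A short proof of the Edo--Kuroda theorems on generalised tame automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edo and Kuroda enlarged the tame subgroup of $\Aut_RR[x,y]$, for a domain $R$, in several ways. They proved that the resulting groups are amalgamated products and, when $R$ is not a field, that none is normal in a larger one. We obtain both results quickly by moving the factors in the Jung--van der Kulk amalgam. The same method shows that each of these groups is its own normaliser.
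\end{abstract}

\section{Introduction}

{\bf A. Tame automorphisms}\\

In what follows, $R$ is a domain of characteristic $p\geq 0$ with field of fractions $K$. We put $G=\Aut_RR[x,y]$ and regard it as a subgroup of $\cg=\Aut_KK[x,y]$. An automorphism $\phi$ is written as the pair $(\phi(x),\phi(y))$, so that
$$(f,g)(f_1,g_1)=(f_1(f,g),\,g_1(f,g)).$$
We set $\tau=(y,x)$. The {\it affine subgroup} $\Aff_2(R)$ consists of the elements of $G$ whose components have degree one. The {\it triangular subgroup} $\BA_2(R)$ consists of the pairs $(ux+P(y),vy+w)$ with $u,v\in R^\times$, $w\in R$ and $P\in R[y]$. Together they generate the {\it tame subgroup} $\T_2(R)$. Jung~\cite{Jung} and van der Kulk~\cite{Kulk} proved that $\T_2(R)=G$ when $R$ is a field, and Nagata~\cite{Nagata} proved that this fails for every other domain.\\

{\bf B. The geometrically and differentially tame subgroups}\\

When $p>0$, the affine subgroup has two natural enlargements, introduced by Edo and Kuroda~\cite{EK}. An element of $G$ belongs to the {\it geometrically affine subgroup} $\Aff^{\rm g}_2(R)$ if its components are additive up to constants, that is, are $R$-linear combinations of $1$ and the monomials $x^{p^j}$, $y^{p^j}$ with $j\geq 0$. It belongs to the {\it differentially affine subgroup} $\Aff^{\rm d}_2(R)$ if its Jacobian matrix lies in $\GL_2(R)$. When $p=0$, both groups are $\Aff_2(R)$. The corresponding tame subgroups are
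$$\T^{\rm g}_2(R)=\langle\Aff^{\rm g}_2(R),\T_2(R)\rangle
\quad{\rm and}\quad
\T^{\rm d}_2(R)=\langle\Aff^{\rm d}_2(R),\T_2(R)\rangle .$$
Kuroda~\cite{Kuroda} had shown that additive automorphisms are tame over a field, but need not be tame otherwise. The first main result of~\cite{EK} separates all these groups.

\begin{theorem}[{\cite[Theorem 1.3]{EK}}]\label{thm:chain}
Suppose that $p>0$ and that $R$ is not a field. In the chain
$$\T_2(R)\subset\T^{\rm g}_2(R)\subset\T^{\rm d}_2(R)\subset\Aut_RR[x,y],$$
no group is normal in the next one. Hence the four groups are distinct.
\end{theorem}

{\bf C. Affine type subgroups}\\

Put $\ca=\Aff_2(K)$ and $\cb=\BA_2(K)$. For a subset $I$ of $\N_{\geq2}=\{2,3,\ldots\}$, let
$$V_I=K+Ky+\sum_{i\in I}Ky^i
\quad{\rm and}\quad
\ca^I=\langle\,\ca,\ (x+cy^i,y)\ ;\ c\in K,\ i\in I\,\rangle .$$
Following \cite[Section 4]{EK}, we call $I$ {\it $p$-stable} if $(by+c)^i\in V_I$ for all $i\in I$ and $b,c\in K$. The groups $\ch=\ca^I$ with $I$ $p$-stable are the {\it affine type subgroups} of $\cg$. To each of them is attached the group
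$$T(\ch)=\langle\ch\cap G,\T_2(R)\rangle .$$
The next theorem is the general form of Theorem~\ref{thm:chain}, and the one after it is the second main result of~\cite{EK}. The symbol $*_\cap$ denotes the product amalgamated over the intersection (see Section~3).

\begin{theorem}[{\cite[Theorem 1.4]{EK}}]\label{thm:normal}
If $R$ is not a field and $\ch_1\subsetneqq\ch_2$ are affine type subgroups, then the subgroup $T(\ch_1)$ of $T(\ch_2)$ is not normal.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{EK}}]\label{thm:product}
Every affine type subgroup $\ch$ satisfies
$$T(\ch)=(\ch\cap G)*_\cap\T_2(R).$$
This includes the decompositions $\T^{\rm g}_2(R)=\Aff^{\rm g}_2(R)*_\cap\T_2(R)$ and $\T^{\rm d}_2(R)=\Aff^{\rm d}_2(R)*_\cap\T_2(R)$.
\end{theorem}

{\bf D. The method}\\

The only earlier proof that we know is the original one. It works in the amalgam $\cg=\ca*_\cap\cb$, where the elements of $\ch\cap G$ and of $\T_2(R)$ are themselves long words. Its core is a study of the cancellations between such words, by means of a minimality condition and a letter-by-letter membership criterion \cite[Theorem 3.8 and Corollaries 3.9, 3.10, 3.13]{EK}.

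We avoid this study by using two other decompositions:
$$\cg=\ch*_\cap\cb\qquad{\rm and}\qquad T(\ch)=\langle\ch\cap G,\ \cb\cap G\rangle .$$
Each generator of $T(\ch)$ is now a single letter, so there is no cancellation to control. Theorem~\ref{thm:normal} is read off from the first letter of one word, and Theorem~\ref{thm:product} follows by moving a factor once more. We use only the Jung--van der Kulk theorem and the normal form theorem for amalgams. In particular, we do not need the generation theorem for additive automorphisms \cite[Corollary 2.3]{Kuroda}, on which \cite{EK} relies. The method also gives the following statement, which does not appear in~\cite{EK}.

\begin{theorem}\label{thm:self}
For every affine type subgroup $\ch$, the normaliser of $T(\ch)$ in $G$ is $T(\ch)$.
\end{theorem}

The two lemmas of Section~3 are standard group theory, and our contribution is their use here. Two ideas are taken from~\cite{EK} and worked out again below. One is the differentiation argument of Section~2 \cite[Lemma 2.5]{EK}. The other is to test normality by conjugating $\tau$ with an automorphism of Nagata's kind \cite[Corollary 4.9]{EK}. Numbers in~\cite{EK} refer to the arXiv version.

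Section~2 shows that $\Aff^{\rm g}_2(K)$ and $\Aff^{\rm d}_2(K)$ are of affine type. Section~3 contains the lemmas on amalgams, and Section~4 proves the four theorems.

\section{The geometrically and differentially affine subgroups}

In this section we establish the following proposition.

\begin{proposition}\label{prop:gd}
Let $p>0$. The sets $I_{\rm g}=\{p,p^2,p^3,\ldots\}$ and $I_{\rm d}=\{p,2p,3p,\ldots\}$ are $p$-stable, and
$$\Aff^{\rm g}_2(K)=\ca^{I_{\rm g}},\qquad\Aff^{\rm d}_2(K)=\ca^{I_{\rm d}}.$$
\end{proposition}

We first recall the classical theorem, which holds over any field (see also \cite{Dicks} or \cite[Section 5.1]{Essen}).

\begin{theorem}[Jung~\cite{Jung}, van der Kulk~\cite{Kulk}]\label{thm:JvdK}
{\rm (i)} If $(f,g)\in\cg\pri\ca$ and $\deg f\geq\deg g$, then $\deg(f-cg^d)<\deg f$ for some $c\in K^\times$ and $d\geq1$.

\noindent{\rm (ii)} We have $\cg=\ca*_\cap\cb$.
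\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:gd}]
Stability holds because $(by+c)^{p^j}=b^{p^j}y^{p^j}+c^{p^j}$ and $(by+c)^{pk}\in K[y^p]$. Let $(\ch,I)$ be $(\Aff^{\rm g}_2(K),I_{\rm g})$ or $(\Aff^{\rm d}_2(K),I_{\rm d})$. The generators of $\ca^I$ lie in $\ch$, so $\ca^I\subset\ch$.

Conversely, we show that $\phi=(f,g)\in\ch$ lies in $\ca^I$ by induction on $\deg f+\deg g$. We may suppose that $\phi\notin\ca$ and, replacing $\phi$ by $\phi\tau$ if necessary, that $\deg f\geq\deg g$. Take $c$ and $d$ as in Theorem~\ref{thm:JvdK}~(i), so that $d=\deg f/\deg g$. It suffices to show that $d=1$ or $d\in I$. For then $(x-cy^d,y)\in\ca^I$, and the induction hypothesis applies to $\phi\,(x-cy^d,y)=(f-cg^d,g)\in\ch$. So let $d\geq2$.

In the geometric case, $\deg f$ and $\deg g$ are powers of $p$, and hence so is $d$.

In the differential case, repeated use of Theorem~\ref{thm:JvdK}~(i) gives $f=P(g)+r$ with $P\in K[y]$, $\deg P=d$ and $\deg r\leq\deg g$. One of the two partial derivatives, say $\partial$, satisfies $\partial g\in K^\times$. Since $\partial f\in K$, the polynomial $P'(g)\,\partial g=\partial f-\partial r$ has degree less than $\deg g$. Thus $P'$ is constant, and $p$ divides $d$.
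\end{proof}

\section{Amalgamated products}

{\bf A. Generalities}\\

Let $\Gamma$ be a group generated by two subgroups $X$ and $Y$. A {\it reduced $(X,Y)$-word} is a product $u_1\cdots u_m$, with $m\geq1$, whose letters $u_i$ lie alternately in $X\pri Y$ and $Y\pri X$, starting in either set. Every element of $\Gamma$ outside $X\cap Y$ is given by such a word: take a shortest expression. We write $\Gamma=X*_\cap Y$ if no reduced word equals $1$. Schreier's normal form theorem (see \cite[Chapter I, \S1]{Serre} or \cite[Section 4.2]{MKS}) can be stated as follows.

\begin{theorem}\label{thm:nf}
For a subgroup $Z$ of $X\cap Y$, conditions {\rm (a)} and {\rm (b)} are equivalent.

\noindent{\rm (a)} $X\cap Y=Z$ and $\Gamma=X*_\cap Y$.

\noindent{\rm (b)} For every group $L$, any two homomorphisms $X\to L$ and $Y\to L$ that agree on $Z$ have a common extension to a homomorphism $\Gamma\to L$.
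\end{theorem}

{\bf B. Enlarging and restricting the factors}\\

In both lemmas we assume that $\Gamma=X*_\cap Y$.

\begin{lemma}\label{lem:enlarge}
Let $Z$ be a subgroup with $X\cap Y\subset Z\subset Y$, and put $X'=\langle X,Z\rangle$. Then $X'\cap Y=Z$ and $\Gamma=X'*_\cap Y$.
\end{lemma}

\begin{proof}
We check (b) for $X'$, $Y$ and $Z$. Let $\lambda:X'\to L$ and $\mu:Y\to L$ agree on $Z$. Then $\lambda|_X$ and $\mu$ agree on $X\cap Y$, so they extend to a homomorphism $\nu:\Gamma\to L$. It coincides with $\lambda$ on $X$ and on $Z$, hence on $X'$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $S$ be a subgroup of $\Gamma$, and put $\Gamma_S=\langle X\cap S,Y\cap S\rangle$.

\noindent{\rm (i)} We have $\Gamma_S=(X\cap S)*_\cap(Y\cap S)$.

\noindent{\rm (ii)} If a reduced $(X,Y)$-word $\gamma=u_1\cdots u_m$ lies in $\Gamma_S$, then the coset $u_1(X\cap Y)$ meets $S$.
\end{lemma}

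\begin{proof}
A reduced $(X\cap S,Y\cap S)$-word is a reduced $(X,Y)$-word, which gives (i). In (ii) we have $\gamma\notin X\cap Y$, since otherwise $(\gamma^{-1}u_1)u_2\cdots u_m$ would be a reduced word equal to $1$. So $\gamma$ is also given by a reduced word $v_1\cdots v_k$ with letters in $S$, and
$$v_k^{-1}\cdots v_1^{-1}\,u_1\cdots u_m=1.$$
If $v_1^{-1}u_1\notin X\cap Y$, the left side is a reduced word, once $v_1^{-1}$ and $u_1$ are merged in case they lie in the same factor. This is impossible, so $v_1\in u_1(X\cap Y)$.
\end{proof}

\section{Affine type subgroups}

{\bf A. The amalgamated structure}\\

We set $A=\ca\cap G$, $B=\cb\cap G$ and $T=\T_2(R)$. The Jacobian determinant of an element of $G$ is a unit of $R$. Hence $A=\Aff_2(R)$, $B=\BA_2(R)$ and $T=\langle A,B\rangle$. For the same reason $\Aff^{\rm d}_2(K)\cap G=\Aff^{\rm d}_2(R)$, while $\Aff^{\rm g}_2(K)\cap G=\Aff^{\rm g}_2(R)$ by definition. By Proposition~\ref{prop:gd} and Theorem~\ref{thm:JvdK}~(ii), we therefore have the following table, whose two middle columns are for $p>0$.
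$$
\begin{array}{|c||c|c|c|c|}
\hline
p\mbox{-stable set }I&\emptyset&I_{\rm g}&I_{\rm d}&\N_{\geq2}\\ \hline
\ca^I\cap G&\Aff_2(R)&\Aff^{\rm g}_2(R)&\Aff^{\rm d}_2(R)&G\\ \hline
T(\ca^I)&\T_2(R)&\T^{\rm g}_2(R)&\T^{\rm d}_2(R)&G\\ \hline
\end{array}
$$

Let $I$ be $p$-stable, and put $\ch=\ca^I$ and $H=\ch\cap G$. Since $V_I$ is stable under the substitutions $y\mapsto by+c$, the set
$$\cd_I=\{(ux+P(y),vy+w)\ ;\ u,v\in K^\times,\ w\in K,\ P\in V_I\}$$
is a subgroup of $\cb$. It is generated by $\ca\cap\cb$ and the $(x+cy^i,y)$ with $i\in I$, so $\ch=\langle\ca,\cd_I\rangle$. Lemma~\ref{lem:enlarge}, applied to $\cg=\ca*_\cap\cb$ with $Z=\cd_I$, gives
\begin{equation}\label{eq:big}
\cg=\ch*_\cap\cb\qquad{\rm and}\qquad\ch\cap\cb=\cd_I.
\end{equation}
Since $T=\langle A,B\rangle$ and $A\subset H$, we also have
\begin{equation}\label{eq:gen}
T(\ch)=\langle H,B\rangle=\langle\ch\cap G,\cb\cap G\rangle .
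\end{equation}
Thus $T(\ch)$ is the group $\Gamma_S$ of Lemma~\ref{lem:restrict}, for the amalgam (\ref{eq:big}) and $S=G$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:restrict}~(i), $T(\ch)=B*_\cap H$. Apply Lemma~\ref{lem:enlarge} with $X=B$, $Y=H$ and $Z=H\cap T$. As $A\subset Z\subset T$, we have $\langle B,Z\rangle=T$, and so $T(\ch)=T*_\cap H$. The special cases are read from the table, with $I=\emptyset$ when $p=0$.
\end{proof}

{\bf B. Non-normality}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Write $\ch_1=\ca^I$ and $\ch_2=\ca^J$ with $I$ and $J$ $p$-stable. Since $\ch_2\not\subset\ch_1$, there exists $n\in J\pri I$. Choose a nonzero nonunit $a\in R$, and put
$$\beta=(x+a^{-1}y^n,y),\qquad\varepsilon=(x,y+a^2x),\qquad\sigma=\beta\varepsilon\beta^{-1}\in\ch_2.$$
With $s=ax+y^n$, we find
$$\sigma^{\pm1}=\beta\varepsilon^{\pm1}\beta^{-1}
=\Bigl(x+\frac{y^n-(y\pm as)^n}{a},\ y\pm as\Bigr).$$
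These components lie in $R[x,y]$, so $\sigma\in\ch_2\cap G\subset T(\ch_2)$.

The coset $\beta\cd_I$ does not meet $G$. Indeed, its elements have the form
$$(ux+ua^{-1}y^n+P(y),\ vy+w)\qquad{\rm with}\quad P\in V_I,$$
and $y^n$ does not occur in $P$. For such an element to lie in $G$, we would need $u\in R^\times$ and $ua^{-1}\in R$, although $a$ is not a unit.

In particular $\beta\notin\cd_I$, so $\beta\in\cb\pri\ch_1$ by (\ref{eq:big}). Since $\varepsilon,\tau\in\ch_1\pri\cb$, the word
$$\sigma\tau\sigma^{-1}=\beta\;\varepsilon\;\beta^{-1}\;\tau\;\beta\;\varepsilon^{-1}\;\beta^{-1}$$
is a reduced $(\ch_1,\cb)$-word with first letter $\beta$. By Lemma~\ref{lem:restrict}~(ii), it does not lie in $T(\ch_1)$, whereas $\tau$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We have $\emptyset\subsetneqq I_{\rm g}\subsetneqq I_{\rm d}\subsetneqq\N_{\geq2}$, as the integers $p$, $p(p+1)$ and $p+1$ show. The corresponding groups $\ca^I$ increase strictly, because $\ca^I\cap\cb=\cd_I$. Theorem~\ref{thm:normal} and the table finish the proof.
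\end{proof}

{\bf C. The normaliser}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Write $\ch=\ca^I$ with $I$ $p$-stable, and suppose that the normaliser $N$ of $T(\ch)$ in $G$ is larger than $T(\ch)$. Then $\ch\neq\cg$, so there exists $n\in\N_{\geq2}\pri I$. By (\ref{eq:gen}), no element of $N\pri T(\ch)$ lies in $\ch\cup\cb$. Choose $\gamma\in N\pri T(\ch)$ given by a reduced $(\ch,\cb)$-word $u_1\cdots u_m$ with $m$ minimal. Then $m\geq2$.

Put $t=\tau\in\ch\pri\cb$ if $u_m\in\cb$, and $t=(x+y^n,y)\in\cb\pri\ch$ if $u_m\in\ch$. In both cases $t\in T$, so the reduced word
$$\gamma t\gamma^{-1}=u_1\cdots u_m\,t\,u_m^{-1}\cdots u_1^{-1}$$
lies in $T(\ch)$. By Lemma~\ref{lem:restrict}~(ii), there exists $z\in\ch\cap\cb$ with $u_1z\in G$. Then $u_1z\in H\cup B\subset T(\ch)$, and hence
$$(u_1z)^{-1}\gamma=(z^{-1}u_2)u_3\cdots u_m$$
lies in $N\pri T(\ch)$. This reduced word has only $m-1$ letters, contrary to the choice of $\gamma$.
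\end{proof}

\end{document}
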